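# Global regularity and exponential attractors for the full Ericksen–Leslie family at and below the critical regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gal and Tebou proved uniqueness, regularity and existence of exponential attractors for a family of regularized Ericksen–Leslie systems under strong smoothing assumptions. On the torus we extend these results to a much larger range. In two dimensions we cover the unregularized system with general Leslie coefficients, which answers two questions of De Anna and Wu. In three dimensions we cover the Voigt model, left open by Gal and Tebou. Without stretching we go below the scaling threshold, and reach the Lions exponent 5/4 and the Leray-α model with a viscosity threshold independent of the data.

## 1. Introduction

### 1.1 The system

We work on $\mathbb T^n$, $n=2,3$. The $H^r$ norm is $\|\cdot\|_r$, and $\|\cdot\|=\|\cdot\|_0$. The space $V^r$ consists of the mean-zero divergence-free fields in $H^r$, and $P$ is the projection onto such fields. Fix $\alpha>0$, $\theta,\theta_2\ge0$ and $\theta_1\in\mathbb R$, and put
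$$b=\theta_2,\quad s=\theta+\theta_2,\quad K=(I-\alpha^2\Delta)^{\theta_2},\quad L=(-\Delta)^\theta K,\quad N=(I-\alpha^2\Delta)^{\theta_2-\theta_1}.$$
In terms of the filtered velocity $v$ (called $Qu$ in [GT]), the family of Gal and Tebou is
$$
\begin{aligned}
K\partial_tv+\nu Lv+B(v,v)&=P\operatorname{div}\tau+g, &\tau&=\sigma-\nabla d\odot\nabla d,\\
\partial_td+v\cdot\nabla d&=\omega d+\lambda Ad+\gamma h, &h&=\Delta d-f(d).
\end{aligned}\tag{1.1}
$$
Here $f(d)=(|d|^2-1)d$ and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The matrices $A$ and $\omega$ are the symmetric and skew parts of $\nabla v=(\partial_jv_i)$, and $(\operatorname{div}\tau)_i=\partial_j\tau_{ij}$. The force $g$ is independent of time. With $q=d\cdot Ad$ and $\mathcal N=\lambda Ad+\gamma h$, the Leslie stress is
$$\sigma=\mu_1q\,d\otimes d+\mu_2\mathcal N\otimes d+\mu_3d\otimes\mathcal N+\mu_5Ad\otimes d+\mu_6d\otimes Ad.$$
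The constants are $\nu=\mu_4>0$, $\lambda_1=\mu_2-\mu_3<0$, $\lambda_2=\mu_5-\mu_6$, $\gamma=-1/\lambda_1$ and $\lambda=\gamma\lambda_2$. As in [GT, WXL], we assume $\mu_1\ge0$ and one of
$$\mu_2+\mu_3=-\lambda_2\ \text{ and }\ \gamma\lambda_2^2\le\mu_5+\mu_6;\qquad\text{or}\qquad \gamma(\lambda_2-\mu_2-\mu_3)^2<\mu_5+\mu_6.\tag{1.2}$$

For $n=2$, the director may take values in $\mathbb R^2$ or $\mathbb R^3$. In the latter case $\nabla v$ is padded with zeros and only the $2\times2$ block of $\sigma$ enters (1.1). Outside case (C) below, we use only that $K$ and $L$ are Fourier multipliers with even symbols comparable to $|k|^{2b}$ and $|k|^{2s}$. This includes the Voigt model, where $(\theta,\theta_1,\theta_2)=(0,1,1)$ and $L=-\Delta$.

We assume that the bilinear map $B$ commutes with translations and satisfies
$$\langle B(u,v),v\rangle=0,\qquad|\langle B(u,v),w\rangle|\le C\|u\|_{p_1}\|v\|_s\|w\|_{p_2}\tag{F}$$
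for some $p_1,p_2\le s$ with $p_1+p_2\le s+b$ and $\min(p_1,p_2)<s$. For $\theta>0$, (F) is the hypothesis on the fluid nonlinearity in [GT, Theorem 3.4].

The main example is the *transport form* $B(u,v)=P(Nu\cdot\nabla v)$. It satisfies (F) when
$$\theta>0,\qquad\theta_1\ge0,\qquad\theta+\theta_1>\tfrac12,\qquad4\theta+4\theta_1+2\theta_2\ge n+2.$$
Indeed, $\int u_1u_2u_3$ is bounded on $H^{a_1}\times H^{a_2}\times H^{a_3}$ if all pairwise sums of the $a_i$ are positive and their total is at least $n/2$. Take $(p_1,p_2)=(s,b)$, or $(\frac12,\frac12)$ if $(\theta,\theta_2)=(1,0)$. The Voigt model satisfies (F) with $(1,\frac12)$. The Navier–Stokes-α form $P(\operatorname{curl}Nu\times v)$, with $(\theta,\theta_1,\theta_2)=(1,0,1)$, satisfies it with $(2,1)$.

### 1.2 Previous results

The best results I know for the family (1.1) are those of Gal and Tebou [GT].

- Global regularity holds if $\theta+\theta_2>n/2$ and $2\theta+3\theta_2>3n/2$ (Theorem 3.3).
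- Uniqueness requires $\theta_2\ge1$. If $\lambda_2\ne0$, it is proved only for regular solutions (Theorems 3.4 and 3.5).
- An exponential attractor exists if all these conditions hold and $\theta>0$. It attracts bounded sets of regular data (Theorem 4.7).

They note that regularity for the three-dimensional Voigt and Leray-α models is not covered (Remark 3.6). They also leave attractors for $\theta=0$ open (Section 6).

For the unregularized system, weak solutions were constructed in [CRW]. In three dimensions, strong solutions are global if the viscosity is large in terms of the data [WXL]. In two dimensions, global strong solutions are known when $\mu_1=0$ or $\lambda_2=0$ [SL, WXL], and a finite-dimensional attractor is known for special coefficients [GW]. De Anna and Wu [DW] proved uniqueness of weak solutions on $\mathbb T^2$. Their Remark 2.4 lists two open problems for the general planar system: regularity of weak solutions, and global strong solutions for large data in $H^1\times H^2$.

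For the simplified system without Leslie stress, see [GM] and [LW]. The latter uses dissipation exponents at least $(n+2)/4$ in both equations.

### 1.3 The new result

Let $\mathcal X_0=V^b\times H^1$ and $\mathcal X_1=V^{1+b}\times H^2$. A *weak solution* is a distributional solution
$$U=(v,d)\in L^\infty_{\rm loc}([0,\infty);\mathcal X_0)\cap L^2_{\rm loc}([0,\infty);V^s\times H^2)$$
that is weakly continuous in $\mathcal X_0$ and strongly continuous at $t=0$. We call $n=2$, $\theta=1$, $\theta_2=0$ the *planar critical case*. In that case only, we also require $d$ to be locally bounded for $t>0$. A solution is *strong* on an interval $I$ if it lies in $C(I;\mathcal X_1)\cap L^2_{\rm loc}(I;V^{1+s}\times H^3)$.

**Theorem.** Assume (1.2), (F), $\theta+\theta_2\ge1$, $g\in V^{1-s}$, and one of the following.

- **(A)** $\theta+\theta_2\ge n/2$ or $\theta_2>n/2-1$. This always holds if $n=2$.
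- **(B)** $n=3$, $\lambda_2=0$ and $4\theta+6\theta_2\ge5$.
- **(C)** $n=3$, $\lambda_2=0$, $B$ is the transport form, and $4\theta+6\theta_2<5<4\theta+4\theta_1+2\theta_2$. If $\theta+\theta_2=1$, we also restrict to $|d_0|\le1$ and assume $\nu\ge\nu_*$. The number $\nu_*$ is independent of the initial data and of $g$.

Then:

1. Every $U_0\in\mathcal X_1$ has a global strong solution. It is the only weak solution with that datum.
2. Every $U_0\in\mathcal X_0$ has a weak solution. All weak solutions lie in $C([0,\infty);\mathcal X_0)$ and satisfy the energy identity. If $\theta>0$, at least one weak solution from $U_0$ is strong on $(0,\infty)$, and if $\theta\ge1$, all are. If $\theta_2\ge1$, the weak solution is unique and locally Lipschitz in $U_0$.
3. There is a compact set $\mathcal M\subset\mathcal X_0$ of finite fractal dimension, on which solutions are unique and which they never leave, such that
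$$\operatorname{dist}_{\mathcal X_0}(U(t),\mathcal M)\le C(\|U_0\|_{\mathcal X_0})\exp(-ct)$$
for every weak solution. If $\max(\theta,\theta_2)<1$, this is asserted for the solutions that are strong on $(0,\infty)$. If $\theta>0$, then $\mathcal M$ is bounded in $\mathcal X_1$.

If $\theta_2\ge1$, then $g\in V^{-s}$ suffices for existence and uniqueness of weak solutions and for (3), apart from the $\mathcal X_1$ bound.

The range of [GT, Theorem 4.7] lies strictly inside (A). The theorem gives the following results, which to my knowledge are new.

| Model | Coefficients | Conclusion |
|---|---|---|
| 2D, unregularized | all | Global strong solutions, smoothing, exponential attractor |
| 3D Voigt | all | Global regularity, uniqueness in $\mathcal X_0$, exponential attractor |
| 3D Bardina, modified Leray-α, NS-α | all | Uniqueness and exponential attraction on all of $\mathcal X_0$ |
| 3D hyperviscous, $\theta\ge3/2$ | all | Global regularity, exponential attractor ([GT]: regularity for $\theta>9/4$) |
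| 3D hyperviscous, $\theta\ge5/4$ | $\lambda_2=0$ | Global regularity, exponential attractor |
| 3D Leray-α | $\lambda_2=0$, $\nu\ge\nu_*$ | The same, for data of any energy |

The first row answers both questions of [DW]. Our solutions satisfy the energy identity, so they coincide with the weak solutions of [DW] wherever that uniqueness theorem applies.

Unlike [GT], we treat only periodic domains. The 3D Leray-α model with $\lambda_2\neq0$ or with small viscosity remains open.

Two new steps drive the proof. In case (C), an enstrophy inequality and maximal $L^3$ regularity form a linear loop that can be closed (Section 4.2). In the planar critical case, the $\mu_1$-dissipation bounds the *fourth* power of $\|d\|_{L^\infty}$ by one logarithm (Section 4.3). The top-order cancellation is that of [SL, WXL], and interpolation against $\|d\|_{L^\infty}$ is familiar from regularity criteria for liquid crystals.

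## 2. Dissipation and the energy identity

A dot denotes a time derivative. We use the Sobolev, Agmon and Ladyzhenskaya inequalities, and the Gagliardo–Nirenberg inequality
$$\|\nabla u\|_{L^p}^2\le C\|u\|_{L^{r_1}}\|\nabla^2u\|_{L^{r_2}},\qquad \tfrac2p=\tfrac1{r_1}+\tfrac1{r_2},\quad 2\le p<\infty.\tag{2.1}$$
By interpolation, antisymmetry and the Leibniz rule, (F) implies
$$|\langle B(w,v),w\rangle|\le C\|v\|_s\|w\|_b\|w\|_s,\qquad\|B(v,v)\|_{i-s}\le C\|v\|_{i+b}\|v\|_{i+s}\quad(i=0,1).\tag{2.2}$$

Put $\kappa=\mu_5+\lambda\mu_2=\mu_6+\lambda\mu_3$. For a matrix $G=A+\omega$ and vectors $d,\eta$, define
$$
\begin{aligned}
\Sigma(d)[G,\eta]&=\mu_1(d\cdot Ad)\,d\otimes d+\kappa(Ad\otimes d+d\otimes Ad)+\gamma(\mu_2\eta\otimes d+\mu_3d\otimes\eta),\\
R(d)[G,\eta]&=\omega d+\lambda Ad+\gamma\eta.
\end{aligned}
$$
Both are linear in $(G,\eta)$. We have $\sigma=\Sigma(d)[\nabla v,h]$, and the right side of the director equation is $R(d)[\nabla v,h]$.

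**Lemma 1.** We have $\kappa\ge0$, and there is $c_0>0$ such that, for all $d,G,\eta$,
$$\Sigma(d)[G,\eta]:G+R(d)[G,\eta]\cdot\eta\ \ge\ \mu_1(d\cdot Ad)^2+c_0(\kappa|Ad|^2+|\eta|^2).$$

*Proof.* The terms containing $\omega$ cancel because $\gamma(\mu_2-\mu_3)=-1$. What remains is $\mu_1(d\cdot Ad)^2$ plus
$$2\kappa|Ad|^2+\gamma(\mu_2+\mu_3+\lambda_2)\,\eta\cdot Ad+\gamma|\eta|^2.$$
In the first case of (1.2), the cross term vanishes and $2\kappa=\mu_5+\mu_6-\gamma\lambda_2^2\ge0$. In the second case, put $\mathcal N=\lambda Ad+\gamma\eta$. The form becomes
$$\gamma^{-1}|\mathcal N|^2+(\mu_2+\mu_3-\lambda_2)\mathcal N\cdot Ad+(\mu_5+\mu_6)|Ad|^2,$$
which is positive definite. ∎

The next lemma uses the commutator argument of DiPerna and Lions [DL].

**Lemma 2.** Let $v\in L^2_tV^1$. Let $e\in L^2_tH^2\cap L^\infty_{t,x}$ be weakly continuous in $H^1$, with $\partial_te+v\cdot\nabla e=F\in L^2_{t,x}$. Then $e\in C_tH^1$, and
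$$\tfrac12\tfrac d{dt}\|\nabla e\|^2=-\int F\cdot\Delta e-\int(\nabla e\odot\nabla e):\nabla v$$
holds in integrated form between any two times.

*Proof.* By (2.1), $\nabla e\in L^4_{t,x}$. The spatial mollification $e_\epsilon$ satisfies the identity with $F$ replaced by $F_\epsilon-r_\epsilon$, where $r_\epsilon=(v\cdot\nabla e)_\epsilon-v\cdot\nabla e_\epsilon$. In space-time norms,
$$\|r_\epsilon\|_{L^{4/3}}\le C\epsilon\|\nabla v\|_{L^2}\|\nabla e\|_{L^4},\qquad\epsilon\|\Delta e_\epsilon\|_{L^4}\to0.$$
Hence $\iint r_\epsilon\cdot\Delta e_\epsilon\to0$, and all other terms converge. The resulting continuity of the norm gives strong continuity. ∎

Consider a weak solution on a time interval where $d$ is bounded. There $\tau\in L^2_{t,x}$, so $K\partial_tv\in L^2_tV^{-s}$ by (2.2) and $s\ge1$. Thus $v\in C_tV^b$ and we may test by $v$. Let
$$E=\tfrac12\langle Kv,v\rangle+\tfrac12\|\nabla d\|^2+\tfrac14\int(|d|^2-1)^2.$$
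Lemma 2 and the chain rule give the energy identity
$$\dot E+\nu\langle Lv,v\rangle+\int\big(\sigma:\nabla v+R(d)[\nabla v,h]\cdot h\big)=\langle g,v\rangle.\tag{2.3}$$
Since $Df\ge-I$,
$$\|h\|^2\ge\|\Delta d\|^2+\|f(d)\|^2-2\|\nabla d\|^2\ge c\big(\|d\|_2^2+\|d\|_{L^6}^6\big)-C.$$
Lemma 1 therefore yields
$$\dot E+c\big(E+\|v\|_s^2+\|d\|_2^2+\mu_1\|q\|^2\big)\le C(1+\|g\|_{-s}^2).\tag{2.4}$$

## 3. The director is bounded

For a weak solution, $v,\nabla d\in L^{10/3}_{t,x}$ and $d\in L^{10}_{t,x}$, so $\partial_td\in L^{5/3}_{t,x}$. Hence $\rho=|d|^2\in L^5_{t,x}$ satisfies
$$\partial_t\rho+v\cdot\nabla\rho-\gamma\Delta\rho\le2\lambda q-2\gamma\rho(\rho-1),\tag{3.1}$$
with every term in $L^{10/7}_{t,x}$. We may therefore test (3.1) by nonnegative Lipschitz functions of $\rho$. If $\lambda_2=0$, testing by $(\rho-M)_+$ with $M\ge1$ gives the maximum principle
$$\|d(t)\|_{L^\infty}\le\max(1,\|d(t_0)\|_{L^\infty}),\qquad t\ge t_0.\tag{3.2}$$

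**Lemma 3.** Exclude the planar critical case. Let $U$ be a weak solution on $I=[t_0,t_1]$, with $|I|\le2$. Suppose $\Gamma$ bounds its norm in $L^\infty(I;\mathcal X_0)\cap L^2(I;V^s\times H^2)$, and also $\|v(t_0)\|_{\min(s,1+b)}+\|d(t_0)\|_2$. Then $|d|\le C(\Gamma)$ on $I$. In case (A), also $\sup_I\|d\|_{r_*}\le C(\Gamma)$ for a fixed $r_*>n/2$.

*Proof.* Cases (B) and (C) follow from (3.2), so assume (A).

*Step 1: $b>n/2-1$ or $s>n/2$.* By interpolation, $v$ is bounded in $L^{2/\zeta}_tH^a$ for some $\zeta\in[0,1)$ and $a>n/2-1+\zeta$. Lowering $a$, we may assume
$$a=n/2-1+\zeta+2\epsilon<n/2,$$
where $1/\epsilon$ is a large even integer.

Recall that $H^{a_1}\cdot H^{a_2}\subset H^{a_1+a_2-n/2}$ if $a_1,a_2<n/2$ and $a_1+a_2>0$. For $1-\epsilon/2\le r<n/2$, this gives
$$\|\omega d+\lambda Ad-v\cdot\nabla d\|_{r-2+\zeta+2\epsilon}\le C\|v\|_a\|d\|_r.$$
Also $\|f(d)\|\le C(\Gamma)$ and $r+\epsilon<2$. Duhamel's formula for the heat equation gives
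$$\|d(t)\|_{r+\epsilon}\le C(\Gamma)+C\sup_I\|d\|_r\int_{t_0}^t(t-t')^{-1+(\zeta+\epsilon)/2}\|v(t')\|_a\,dt'.$$
The integral is bounded, by Hölder's inequality. Starting at $r=1-\epsilon/2$, we reach $r_*=n/2+\epsilon/2$ in finitely many steps.

*Step 2: $n=3$, $s=3/2$ and $b\le1/2$.* Put $\rho_M=\min(\rho,M)$ and $\phi=\rho\rho_M^3$. The function $\psi=\int_0^\rho x\min(x,M)^6dx$ lies between $\phi^2/8$ and $\phi^2/2$. Testing (3.1) by $\rho\rho_M^6$ gives
$$\tfrac d{dt}\int\psi+\tfrac\gamma{16}\|\nabla\phi\|^2\le C\int(1+|\nabla v|)\phi^2\le C(1+\|v\|_{3/2})\|\phi\|\|\phi\|_1.$$
By Gronwall's lemma and $M\to\infty$, $d$ is bounded in $L^\infty_tL^{16}$. Hölder's inequality and (2.1) then give
$$\|\tau\|_{-1/4}\le C\|\tau\|_{L^{12/7}}\le C(\Gamma)(1+\|v\|_{3/2}+\|d\|_2).$$
So $F=P\operatorname{div}\tau+g$ is bounded in $L^2_tV^{-5/4}$.

Test the equation for $w=v(\cdot+y)-v$ by $w$. By (2.2),
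$$\tfrac d{dt}\langle Kw,w\rangle+c\|w\|_s^2\le C\|v\|_s^2\|w\|_b^2+C|y|^{1/2}\|F\|_{-5/4}^2.$$
Since $\|w(t_0)\|_b\le C\Gamma|y|$, we get $\int_I\|w\|_s^2\le C(\Gamma)|y|^{1/2}$ for $|y|\le1$. Integrating against $|y|^{-13/4}dy$ bounds $v$ in $L^2_tH^{3/2+1/8}$. The argument of Step 1 now applies. ∎

Almost every $t_0$ is admissible in Lemma 3. Hence every weak solution has locally bounded director for $t>0$, is continuous in $\mathcal X_0$, and satisfies (2.3) and (2.4) on $[0,\infty)$.

Outside the planar critical case, let $0<\delta\le1$ and use (2.4) to choose $t_0\in(t-\delta,t)$ with $\|v(t_0)\|_s+\|d(t_0)\|_2$ controlled. Lemma 3 gives
$$\|d(t)\|_{L^\infty}\le C(\delta,E(0)),\qquad t\ge\delta.\tag{3.3}$$
In case (A) it gives the same bound for $\|d(t)\|_{r_*}$.

## 4. Strong solutions

### 4.1 The enstrophy inequality

A prime on $v$, $d$ or $A$ denotes $\partial_j$, and $\sum$ runs over $j$. Put
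$$Y=1+\sum\langle Kv',v'\rangle+\|\Delta d\|^2+\|d\|^2,\qquad D=1+\|v\|_{1+s}^2+\|\nabla^3d\|^2,$$
$$\widetilde D=D+\sum\big(\mu_1\|d\cdot A'd\|^2+\kappa\|A'd\|^2\big),\qquad\Theta=\|\nabla v\|_{L^3},\qquad m=1+\|d\|_{L^\infty}.$$
A solution in $L^\infty_t\mathcal X_1\cap L^2_t(V^{1+s}\times H^3)$ has $K\partial_tv\in L^2_tV^{1-s}$ and $\partial_td\in L^2_tH^1$. So it is strong, and the following tests are legitimate.

Differentiate (1.1) in $x_j$, test by $v'$ and $-\Delta d'$, and sum. Add the director equation tested by $d$. The principal coupling terms are
$$\Sigma(d)[\nabla v',\Delta d']:\nabla v'+R(d)[\nabla v',\Delta d']\cdot\Delta d',$$
and Lemma 1 applies to them. We obtain
$$\dot Y+c\widetilde D\le C\big(1+\|g\|_{1-s}^2+I_0+I_1+I_2+I_3\big),\tag{4.1}$$
where
$$
\begin{aligned}
I_0&=\sum|\langle B(v',v),v'\rangle|\le C\|v\|_sY^{1/2}D^{1/2},\\
I_1&=\sum\int|\nabla d|\Big[\mu_1|d|\big(|A||d\cdot A'd|+|q||A'|\big)+\kappa\big(|A||A'd|+|Ad||A'|\big)\Big],\\
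I_2&=\int|\nabla v|\big(|\nabla^2d|^2+|\nabla d||\nabla^3d|\big),\\
I_3&=\int(1+|d|^3)|\nabla d|\big(|\nabla^2v|+|\nabla^3d|\big)+\int(1+|\nabla v|)|d|^2.
\end{aligned}
$$
These terms arise as follows.

- $I_1$ comes from $\partial_j$ falling on $d$ in the $\mu_1$ and $\kappa$ parts of $\Sigma$.
- $I_3$ collects the terms containing $f(d)$ and those from the test by $d$.
- The transport terms and $(\omega+\lambda A)d'$ give $I_2$. Here we use $\int(v\cdot\nabla d')\cdot\Delta d'=-\int(\nabla d'\odot\nabla d'):\nabla v$.
- The remaining stress terms are constant-coefficient trilinear forms in $(\nabla d,\nabla^2d,\nabla^2v)$. After one integration by parts they are also bounded by $CI_2$.

By (2.1), $\|\nabla d\|_{L^6}^2\le Cm\|\nabla^2d\|_{L^3}$ and $\|\nabla^2d\|_{L^3}^2\le C\|\nabla d\|_{L^6}\|\nabla^3d\|$. Writing $C_m$ for constants polynomial in $m$, we deduce
$$\|\nabla d\|_{L^6}^6+\|\nabla^2d\|_{L^3}^3\le C_mD,\qquad\|\tau\|_{L^3}^3\le C_m(\Theta^3+D).\tag{4.2}$$
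Hölder's inequality now gives $I_1+I_2+I_3\le C_m(1+\Theta)D^{2/3}$. Therefore
$$\dot Y+cD\le C_m(1+\Theta^3)+CI_0+C\|g\|_{1-s}^2.\tag{4.3}$$
The constants in (4.1)–(4.3) are independent of the data and uniform for $\nu\ge1$.

**Local existence.** The tests above amount to testing (1.1) by $-\Delta v$ and $\Delta^2d+d$. So (4.3) also holds for Fourier–Galerkin approximations. We have
$$m\le CY^{1/2},\qquad\Theta^3\le CY^{3/4}D^{3/4},\qquad\|v\|_s^2\le CY^{1/s}D^{1-1/s}.$$
Young's inequality gives $\dot Y+cD\le CY^p$ for some finite $p$. The Aubin–Lions lemma then yields a strong solution, for a time depending only on $\|U_0\|_{\mathcal X_1}$.

**Proposition 4.** Let $U$ be strong on $I=[t_0,t_1]$, with $|I|\le2$ and $E(t_0)\le\Gamma$. Outside the planar critical case, if also $m\le\Gamma$ on $I$, then
$$\sup_IY+\int_ID\le C(\Gamma)\,Y(t_0)^\beta,\tag{4.4}$$
where $\beta=1$ in (A) and (B), and $\beta=3/2$ in (C). In the planar critical case, the left side is at most $C(\Gamma,Y(t_0))$.

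*Proof in (B), and in (A) outside the planar critical case.* Here $4s+2b\ge n+2$, that is, $1+n/6\le(2s+b+2)/3$. Hence
$$\Theta^3\le C\|v\|_{1+n/6}^3\le C\|v\|_s\|v\|_{1+b}\|v\|_{1+s}.$$
So (4.3) gives $\dot Y+cD\le C(\Gamma)(1+\|v\|_s^2)Y$. Gronwall's lemma and (2.4) give (4.4). ∎

### 4.2 Proof of Proposition 4 in case (C)

The hypotheses imply $\theta_1>\theta_2$, $b<1/2$, $\theta>1/2$ and $s<5/4$. In particular $N$ is bounded on $L^3$, so $I_0\le C\Theta^3$. Integrating (4.3) gives
$$\sup_IY+\int_ID\le C(\Gamma)Y(t_0)+C_m\int_I\Theta^3,\tag{4.5}$$
where $m$ now denotes its supremum on $I$. We bound the last integral through the fluid equation.

Let $\Lambda=(-\Delta)^{1/2}$. The strict inequality in (C) lets us choose $a$ with
$$\max\{0,\ \tfrac32-2\theta_1+\theta_2\}<a<2s-1.$$
Then $\|Nv\|_{L^{3/a}}\le C\|v\|_b$. The Sobolev and Hölder inequalities give
$$\|\Lambda^{-a}B(v,v)\|_{L^3}\le C\|Nv\cdot\nabla v\|_{L^{3/(1+a)}}\le C(\Gamma)\Theta.\tag{4.6}$$

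We use maximal regularity in the following form. If $\partial_tz+\nu\Lambda^{2\theta}z=F$ and $z(t_0)=0$, then
$$\nu\|\Lambda^{2\theta}z\|_{L^3_{t,x}}\le C_\theta\|F\|_{L^3_{t,x}}.$$
This is the Marcinkiewicz multiplier theorem for $\nu|\xi|^{2\theta}/(i\xi_0+\nu|\xi|^{2\theta})$, transferred to the torus. The constant is independent of $\nu$, by rescaling time.

Let $\Pi_J$ be a smooth Fourier cutoff, equal to $0$ for $|k|\le J$ and to $1$ for $|k|\ge2J$. The energy bounds $(I-\Pi_J)v$ in every Sobolev norm by a constant $C(\Gamma,J)$. Write $\Pi_Jv=z_0+z_1$, where $z_0$ solves the linear problem with datum $\Pi_Jv(t_0)$ and force $\Pi_Jg$.

The linear energy estimate bounds $z_0$ in $L^\infty_tH^1\cap L^2_tH^2$ by $CY(t_0)^{1/2}$. It therefore bounds $\|\nabla z_0\|_{L^3_{t,x}}$ in the same way. For $z_1$, maximal regularity and Mikhlin's theorem give
$$
\begin{aligned}
\nu\|\nabla z_1\|_{L^3_{t,x}}&\le C\|\Lambda^{1-2\theta}K^{-1}\Pi_J(P\operatorname{div}\tau-B(v,v))\|_{L^3_{t,x}}\\
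&\le CJ^{2-2s}\|\tau\|_{L^3_{t,x}}+CJ^{1+a-2s}\|\Lambda^{-a}B(v,v)\|_{L^3_{t,x}}.
\end{aligned}
$$
Take cubes and insert (4.2), (4.5) and (4.6):
$$\int_I\Theta^3\le C(\Gamma,J)Y(t_0)^{3/2}+\Big(C_m\nu^{-3}J^{-6(s-1)}+C(\Gamma)J^{-3(2s-1-a)}\Big)\int_I\Theta^3.$$

If $s>1$, the bracket is at most $1/2$ for large $J$. If $s=1$, then $m\le2$ by (3.2). So for $\nu\ge1$ the constant $C_m$ is at most a number $C_*$ that depends only on $\alpha$, the exponents and the Leslie coefficients other than $\mu_4$. Put $\nu_*=\max\{1,(4C_*)^{1/3}\}$. For $\nu\ge\nu_*$ and large $J$, the bracket is again at most $1/2$.

The integral $\int_I\Theta^3$ is finite for a strong solution, so we may absorb it. Then (4.5) gives (4.4). ∎

### 4.3 Proof of Proposition 4 in the planar critical case

Constants may now depend on $\Gamma$ and $Y(t_0)$. By (2.4), $\|d\|_{L^p}\le C_p$ for $p<\infty$, and
$$\int_I(Y+\mu_1\|q\|^2)\le C.\tag{4.7}$$
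Interpolation and Ladyzhenskaya's inequality give
$$Y^2\le CD,\qquad\|\nabla d\|_{L^4}\le CY^{1/4},\qquad\|\nabla v\|_{L^4}+\|\nabla^2d\|_{L^4}\le CY^{1/4}D^{1/4}.$$
It follows that $I_0+I_2+I_3\le CY^{1/2}D^{3/4}$.

From $\partial_j(Ad)=A'd+Ad'$ and $\partial_jq=d\cdot A'd+2d'\cdot Ad$ we get
$$\kappa\|Ad\|_1^2\le C\widetilde D,\qquad\mu_1\|q\|_1^2\le C(\widetilde D+\mu_1m^2YD^{1/2})\le C(\widetilde D+\mu_1m^4Y^2).$$
Also $\|Ad\|\le CmY^{1/2}$. Apply Ladyzhenskaya's inequality to $q$ and $Ad$. Up to constants, the four terms of $I_1$ are bounded, in order, by
$$\mu_1^{1/2}mY^{1/2}\widetilde D^{3/4},\qquad\mu_1m\|q\|^{1/2}\|q\|_1^{1/2}Y^{1/4}D^{1/2},\qquad Y^{1/2}\widetilde D^{3/4},\qquad m^{1/2}Y^{1/2}\widetilde D^{3/4}.$$
Young's inequality in (4.1) now gives
$$\dot Y+cD\le C(m^2+\mu_1m^4)(Y+\mu_1\|q\|^2)\,Y.\tag{4.8}$$

Let $Y_*(t)=\sup_{[t_0,t]}Y$. We claim that
$$m^2+\mu_1m^4\le C\log(2Y_*).\tag{4.9}$$
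For $m^2$ this is the Brezis–Gallouët inequality [BG], because $\|d\|_1\le C$. It remains to bound $m^4$ when $\mu_1>0$.

The propagator of $\partial_t+v\cdot\nabla-\gamma\Delta$ on $\mathbb T^2$ preserves order and constants. For $0<t-t'\le2$, it maps $L^2$ to $L^\infty$ with norm at most $C(t-t')^{-1/2}$, independently of the divergence-free drift. This is Nash's estimate [N]: the drift drops out of the $L^1$ and $L^2$ estimates for the adjoint equation, and Nash's inequality then gives the dual $L^1\to L^2$ bound. Our drift lies in $L^2_tL^\infty$, which justifies these estimates.

The right side of (3.1) is at most $2|\lambda q|+\gamma/2$. Comparison gives
$$\|d(t)\|_{L^\infty}^2\le C+C\int_{t_0}^t(t-t')^{-1/2}\|q(t')\|\,dt'.$$
Split the integral at $t-t'=Y_*(t)^{-3}$. The part near $t$ is bounded, because $\|q\|\le CY_*^{3/2}$. By Cauchy–Schwarz and (4.7), the rest is at most $C(\log(2Y_*^3))^{1/2}$. Squaring proves (4.9).

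Divide (4.8) by $Y$ and integrate:
$$\log(2Y_*(t))\le C+C\int_{t_0}^t(Y+\mu_1\|q\|^2)\log(2Y_*)\,dt'.$$
Gronwall's lemma and (4.7) bound $Y_*$. Then (4.8) bounds $\int_ID$. ∎

### 4.4 Global existence and smoothing

Estimate (2.4), Lemma 3 and Proposition 4 show that $Y$ cannot blow up in finite time. So strong solutions are global, with bounds on finite intervals that are uniform on bounded subsets of $\mathcal X_1$.

Now let $\theta>0$. Every weak solution that is strong on $(0,\infty)$ satisfies
$$Y(t)+\int_t^{t+1}D\le C(\delta,E(0)),\qquad t\ge\delta,\quad0<\delta\le1.\tag{4.10}$$
By (3.3) and Proposition 4, it suffices to find $t_0\in(t-\delta/2,t)$ with $Y(t_0)\le C(\delta,E(0))$. If $\theta\ge1$, then (2.4) provides such a time.

If $0<\theta<1$, interpolation with the energy gives $Y\le CD^{1/(1+\theta)}$. Put $\chi=\beta/(1+\theta)$. Then $\chi<1$, because $\theta>1/2$ in case (C). By (4.4), the function $\Phi(t')=\int_{t'}^{t+1}D$ satisfies $\Phi\le C(-\dot\Phi)^\chi$ almost everywhere on $(t-\delta/2,t)$. So $\Phi^{1-1/\chi}$ has derivative at least $c>0$ there. Hence $\Phi(t-\delta/4)\le C(\delta,E(0))$, and this supplies $t_0$.

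## 5. Uniqueness and weak solutions

Let $U_1,U_2$ be weak solutions. Put $w=v_1-v_2$, $e=d_1-d_2$, and
$$X=\langle Kw,w\rangle+\|e\|^2+\|\nabla e\|^2,\qquad\mathcal H=\|w\|_s^2+\|e\|_2^2,$$
$$m=1+\|d_1\|_{L^\infty}+\|d_2\|_{L^\infty},\qquad\ell=1+\sum_{i=1,2}\big(\|v_i\|_s^2+\|d_i\|_2^2\big).$$
Let $D_2$ be the quantity $D$ for $U_2$.

**Lemma 5.** The following hold for $t>0$, with constants depending on $\Gamma$.

(a) If $U_2$ is strong and $\|U_2\|_{\mathcal X_1}\le\Gamma$, then $\dot X+c\mathcal H\le C(m^{12}+D_2)X$.

(b) If $b\ge1$ and $\|U_i\|_{\mathcal X_0}\le\Gamma$ for $i=1,2$, then $\dot X+c\mathcal H\le C\ell X$.

(c) If in (b) also $\theta=0$ and $m\le\Gamma$, then for every $\epsilon>0$,
$$\dot X+c\mathcal H\le\epsilon\ell X+C_\epsilon(\|w\|^2+\|e\|^2),$$
with $c$ independent of $\epsilon$.

*Proof.* The difference satisfies
$$
\begin{aligned}
K\partial_tw+\nu Lw+B(v_1,w)+B(w,v_2)&=P\operatorname{div}\big(\Sigma(d_1)[\nabla w,\Delta e]-\nabla e\odot\nabla e+F_1\big),\\
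\partial_te+v_1\cdot\nabla e&=R(d_1)[\nabla w,\Delta e]-w\cdot\nabla d_2+F_2,
\end{aligned}\tag{5.1}
$$
where
$$|F_1|\le C\big(m^3(1+|\nabla v_2|)+|\Delta d_2|\big)|e|+C|\nabla d_2||\nabla e|,\qquad|F_2|\le C(m^2+|\nabla v_2|)|e|.$$
In all three cases $w\cdot\nabla d_2\in L^2_{t,x}$, so Lemma 2 applies to $e$ for $t>0$. Test by $w$ and by $e-\Delta e$, and use Lemma 1 with $d=d_1$.

The two terms containing $\nabla e\odot\nabla e$ combine to $-\int(\nabla e\odot\nabla e):\nabla v_2$. Since $\|\nabla v_2\|\le C$, both this term and $\||\nabla v_2||e|\|^2$ are at most $C\|e\|_{7/4}^2$. They are absorbed at the cost of $C\|e\|^2$. Thus
$$\dot X+2c\mathcal H\le C\big(|\langle B(w,v_2),w\rangle|+\|F_1\|\|w\|_1+\|w\cdot\nabla d_2\|^2+m^4\|e\|^2\big).\tag{5.2}$$
By (2.2), the first term on the right is at most $C\|v_2\|_sX^{1/2}\mathcal H^{1/2}$.

(a) We have $\|\nabla v_2\|_{L^3}^2\le CD_2^{1/2}$ and $\|\nabla d_2\|_{L^\infty}^2+\|\Delta d_2\|_{L^3}^2\le CD_2$. Hence
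$$\|F_1\|^2+\|w\cdot\nabla d_2\|^2\le C(m^{12}+D_2)X.$$
Young's inequality gives (a).

(b) Agmon's inequality gives $m^4\le C\ell$. Together with (2.1), it also gives
$$\|F_1\|\le C(m^3+\ell^{1/2})\|e\|_1^{1/2}\|e\|_2^{1/2},\qquad\|w\cdot\nabla d_2\|^2\le Cm\ell^{1/2}\|w\|_1\|w\|_{1/2}.\tag{5.3}$$
Since $\|w\|_1^2\le CX$, the second and third terms of (5.2) are at most $C(\ell X)^{3/4}\mathcal H^{1/4}$ and $C\ell X$. Young's inequality gives (b).

(c) Now $b=s$. Put $r=\max(\frac12,\min(p_1,p_2))<s$ and $\xi=\|w\|_r+\|e\|_1^{1/2}\|e\|_2^{1/2}$. By (F) and (5.3), the first three terms of (5.2) are at most
$$C\ell^{1/2}X^{1/2}\xi\le\epsilon\ell X+C_\epsilon\xi^2.$$
By interpolation, $C_\epsilon\xi^2\le c\mathcal H+C'_\epsilon(\|w\|^2+\|e\|^2)$. ∎

**Proof of part (1).** Existence was proved in Section 4. Let $U_2$ be the strong solution and $U_1$ a weak solution with the same datum. Then $m^{12}$ is integrable up to $t=0$. Outside the planar critical case this follows from Lemma 3 with $t_0=0$. In that case it follows from $\|d\|_{L^\infty}\le C\|d\|_1^{5/6}\|d\|_2^{1/6}$. Since $X(t)\to0$ as $t\to0$, Lemma 5(a) gives $X\equiv0$. ∎

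**Proof of part (2).** Mollify $U_0$ and $g$, which preserves the constraint $|d_0|\le1$ if it is imposed. Let $U^j$ be the corresponding strong solutions. They satisfy (2.4) uniformly. The stresses $\tau^j$ are locally bounded in $L^{10/9}_{t,x}$, so $\partial_tU^j$ is locally bounded in $L^{10/9}_tH^{-l}$ for large $l$.

By the Aubin–Lions–Simon lemma [S], a subsequence converges on bounded time intervals:

- weakly in $L^2_t(V^s\times H^2)$, and weakly in $\mathcal X_0$ at each time;
- with $v^j\to v$ strongly in $L^2_tV^r$ for every $r<s$;
- with $d^j\to d$ strongly in $L^2_tH^1\cap L^8_{t,x}$.

This suffices to pass to the limit in $\tau$ and in the director equation. For $B$, use $\langle B(v^j,v^j),\varphi\rangle=-\langle B(v^j,\varphi),v^j\rangle$ and $\min(p_1,p_2)<s$.

The limit is weakly continuous and satisfies $E(t)\le E(0)+Ct$, so it is strongly continuous at $0$. If $\theta>0$ and $g\in V^{1-s}$, it inherits (4.10) and is strong on $(0,\infty)$. In particular it meets the extra requirement in the planar critical case.

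Continuity and the energy identity were proved in Section 3. If $\theta\ge1$, every weak solution lies in $V^s\times H^2\subset\mathcal X_1$ at almost every time. By part (1) it is strong from each such time on. If $b\ge1$, Lemma 5(b) and (2.4) give uniqueness and Lipschitz dependence. For $b\ge1$, the existence and uniqueness arguments use only $g\in V^{-s}$. ∎

## 6. Exponential attractors

We use the following result of Efendiev and Zelik, as stated in [GT, Proposition 7.4].

> Let $\mathcal B$ be a closed bounded subset of a Banach space $\mathcal X$, and let $S:\mathcal B\to\mathcal B$. Let the Banach space $\mathcal V_1$ embed compactly in $\mathcal V$, and let $\mathcal T:\mathcal B\to\mathcal V_1$ be Lipschitz. Suppose that, for some $\varrho<1/2$,
> $$\|Sx-Sy\|_{\mathcal X}\le\varrho\|x-y\|_{\mathcal X}+C\|\mathcal Tx-\mathcal Ty\|_{\mathcal V}.$$
> Then there is a compact set $\mathcal M_0\subset\mathcal B$ of finite fractal dimension, with $S\mathcal M_0\subset\mathcal M_0$, which attracts $S^j\mathcal B$ exponentially in $j$.

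We apply it with $\mathcal X=\mathcal X_0$ in two settings, which together cover the theorem.

(i) $\theta>0$ and $g\in V^{1-s}$. Here $S(t)$ is the strong solution operator, and we put $\mathcal Z=\mathcal X_1$.

(ii) $b\ge1$ and $g\in V^{-s}$. Here $S(t)$ is the weak solution operator, and we put $\mathcal Z=V^b\times H^{r_*}$.

**The absorbing set.** By (2.4), followed by (4.10) in (i) or the $H^{r_*}$ form of (3.3) in (ii), there is a closed ball $\mathcal B_0\subset\mathcal Z$ with the following property. Every solution considered in part (3) lies in $\mathcal B_0$ for all $t\ge t_*(\|U_0\|_{\mathcal X_0})$. In case (C) with $s=1$, we intersect this ball with $\{|d|\le1\}$.

The set $\mathcal B_0$ is closed in $\mathcal X_0$, and by Lemma 5 each $S(t)$ is Lipschitz on it in the $\mathcal X_0$ metric. Therefore
$$\mathcal B=\{U_0\in\mathcal B_0:\ S(t)U_0\in\mathcal B_0\text{ for all }t\ge0\}$$
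is closed, bounded, positively invariant and absorbing.

**The trajectory map.** For two solutions in $\mathcal B$, the quantity $m$ is bounded. The integrals of $\ell$, and in (i) of $D_2$, over unit intervals are uniformly bounded. Lemma 5 gives
$$\sup_{[0,T]}X+\int_0^T\mathcal H\le C_TX(0),\qquad X(t)\le C\int_{t-1}^tX\quad(t\ge1).\tag{6.1}$$
In (5.1), estimate the stress and the director terms in $L^1$, and estimate $B$ by (F). For large $l$ this gives
$$\|\partial_t(w,e)\|_{-l}\le C\ell^{1/2}\mathcal H^{1/2}.$$
Hence $\mathcal TU_0=S(\cdot)U_0|_{[0,T]}$ is Lipschitz from $\mathcal B$ into
$$\mathcal V_1=L^2(0,T;V^s\times H^2)\cap W^{1,1}(0,T;H^{-l}).$$
By [S], this space embeds compactly in $\mathcal V=L^2(0,T;L^2)$.

**The contraction estimate.** If $\theta>0$, then $X\le\epsilon\mathcal H+C_\epsilon(\|w\|^2+\|e\|^2)$. With $T=1$, (6.1) gives
$$X(1)\le C\epsilon X(0)+C_\epsilon\|(w,e)\|_{\mathcal V}^2.$$
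If $\theta=0$, use Lemma 5(c), together with $\mathcal H\ge cX$ and $\int_{t'}^t\ell\le C(1+t-t')$. For small $\epsilon$, Gronwall's lemma gives
$$X(T)\le C\exp(-cT)X(0)+C\|(w,e)\|_{\mathcal V}^2.$$
This is a quasi-stability estimate in the sense of Chueshov and Lasiecka [CL]. In both cases the quoted result applies to $S=S(T)$ for a suitable $T\ge1$, and it yields a set $\mathcal M_0$.

**Continuous time.** On $\mathcal B$, the derivative $\partial_tU$ is uniformly bounded in $L^2(t,t+1;H^{-l})$. We claim that $U$ is uniformly Hölder continuous in $\mathcal X_0$ for $t\ge1$.

If $\theta>0$, apply (6.1) to $U(\cdot+\delta)$ and $U$, with $0<\delta\le1$. Interpolation gives, for some $\varsigma\in(0,1)$,
$$X(t)\le C\Big(\int_{t-1}^t\mathcal H\Big)^{1-\varsigma}\Big(\int_{t-1}^t\|(w,e)\|_{-l}^2\Big)^{\varsigma}\le C\delta^\varsigma.$$
If $\theta=0$, then $\partial_tv$ is uniformly bounded in $L^2(t,t+1;V^b)$. For $d$, interpolate between $H^{-l}$ and $H^{r_*}$, where $r_*>1$. This proves the claim.

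Finally put
$$\mathcal M=\bigcup_{t\in[T,2T]}S(t)\mathcal M_0.$$
This is a Hölder image of $[T,2T]\times\mathcal M_0$, so it is compact and has finite fractal dimension. It is positively invariant, and it is bounded in $\mathcal Z$ because it lies in $\mathcal B$. By (6.1) it attracts $\mathcal B$ exponentially. Since $\mathcal B$ is absorbing, part (3) follows. ∎

In particular the global attractor $\bigcap_{t\ge0}S(t)\mathcal M$ has finite fractal dimension.
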